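\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Teo}{\textsc{Theorem}}[section]
\newtheorem{Lema}[Teo]{\textsc{Lemma}}
\newtheorem{Corol}[Teo]{\textsc{Corollary}}
\newtheorem{Ques}[Teo]{\textsc{Question}}
\newtheorem{Cla}{Claim}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\plim}{p\text{-}\!\lim_{n}}

\title{On powers of countably pracompact groups in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Comfort asked which cardinals $\alpha$ can be the least exponent at which the powers of a topological group stop being countably compact. Tomita and Trianon-Fraga posed the same problem for countable pracompactness. Using incomparable selective ultrafilters, they obtained examples for $\alpha=\omega$ and for $\alpha=\kappa^+$ with $\omega\leq\kappa\leq 2^{\cont}$. We give a short proof of both theorems by a single elementary construction. It needs no assumption beyond ZFC and works for every cardinal $\alpha\geq 2$.
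\end{abstract}

\maketitle

\section{Introduction}

All spaces considered here are Tychonoff. We write $[X]^{<\omega}$ for the set of finite subsets of $X$ and $\omega^*$ for the space of free ultrafilters on $\omega$. Given $p\in\omega^*$, a point $x$ is the \textit{$p$-limit} of a sequence $(x_n)_{n\in\omega}$, written $x=\plim x_n$, if $\{n: x_n\in U\}\in p$ for each neighborhood $U$ of $x$ \cite{Bernstein}. The accumulation points of a sequence are exactly its $p$-limits, as $p$ ranges over $\omega^*$. Continuous maps preserve $p$-limits. A space $X$ is
\begin{itemize}
\item \textit{countably compact} if each sequence in $X$ has an accumulation point;
\item \textit{countably pracompact} if it has a dense subset $Z$, called a \textit{witness}, such that each sequence in $Z$ has an accumulation point in $X$.
\end{itemize}
The first property implies the second, and the second implies pseudocompactness.

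By the examples of Nov\'ak \cite{Novak} and Terasaka \cite{Terasaka}, a product of two countably compact spaces may fail to be pseudocompact. Groups behave better: Comfort and Ross \cite{ComfortRoss} showed that pseudocompact groups are closed under products. This led to the following problem.

\begin{Ques}[\cite{Comfort}, Question 477]
Given a cardinal $\alpha\leq 2^{\cont}$, can $\alpha$ be the least cardinal for which the power $G^\alpha$ of a topological group $G$ is not countably compact?
\end{Ques}

Larger $\alpha$ are excluded by a theorem of Ginsburg and Saks \cite{GinsburgSaks}: once $X^{2^{\cont}}$ is countably compact, so are all powers of $X$. Two countably compact groups with a product that is not countably compact were found by van Douwen \cite{Douwen} under MA, and by Hru\v{s}\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} in ZFC. Tomita \cite{Tomita} gave a consistent positive answer for all $\alpha\leq 2^{\cont}$. See \cite{RST} for recent work. The version studied here is due to Tomita and Trianon-Fraga.

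\begin{Ques}[\cite{TT}]\label{ques}
Which cardinals $\alpha$ occur as the least cardinal for which the power $G^\alpha$ of a topological group $G$ is not countably pracompact?
\end{Ques}

Examples were known for $\alpha=2$ under MA \cite{BRZ} and for all finite $\alpha\geq2$ under CH \cite{GT}. The two main theorems of \cite{TT} provide examples for $\alpha=\omega$, if there are $\cont$ Rudin--Keisler incomparable selective ultrafilters, and for $\alpha=\kappa^+$ with $\omega\leq\kappa\leq2^{\cont}$, if there are $2^{\cont}$ of them. Below we show that:
\begin{itemize}
\item both theorems hold in ZFC;
\item the same proof gives an example for every cardinal $\alpha\geq 2$.
\end{itemize}
Since an infinite discrete group is an example for $\alpha=1$, this settles Question \ref{ques}.

In \cite{TT} the limit points form a transfinite hierarchy, and most of the work goes into building homomorphisms that respect all the limits. Here the group has as its basis a space of ultrafilters, in which the closure of any set of isolated points is clopen. Counting points modulo $2$ in a clopen set gives a homomorphism that respects the limits automatically. One lemma then transfers limits from the group back to its basis, where they are controlled by an almost disjoint family.

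Several ideas come from earlier work. From \cite{TT} we keep the division of the basis into blocks, the use of a diagonal as a witness, and the reduction to finitely many blocks per coordinate followed by a pigeonhole argument. Shakhmatov and Ya\~nez \cite{SY} used Boolean groups over spaces of ultrafilters, with homomorphisms modified on small sets to obtain density. Lemma \ref{support} is related to their splitting arguments, and to the theorem on supports of bounded sets in free topological groups \cite{AOP}. Lemma \ref{space} combines the Nov\'ak--Terasaka idea of disjoint sets of ultrafilters with the diagonalization that yields $\omega$-J\'onsson functions when $2^\lambda=\lambda^\omega$ \cite{EH,Kunen}. These results are not used in the proof, which relies only on the textbook facts listed in Section 2.

We regard $[X]^{<\omega}$, with symmetric difference, as a vector space over the field $2=\{0,1\}$. Each $V\subset X$ determines a homomorphism
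\[
\chi_V:[X]^{<\omega}\to 2,\qquad \chi_V(g)=|g\cap V| \bmod 2 .
\]
Ordinals are identified with their sets of predecessors, and the $j$th coordinate of a point $z$ of a product is written $z^j$.

\section{Auxiliary results}

We use the following standard facts; see \cite[Sections 3.6 and 6.2]{Engelking} and \cite[Chapter 7]{Jech}.
\begin{itemize}
\item Let $\Lambda$ be discrete and $A\subset\Lambda$. Then $\overline A$ is clopen in $\beta\Lambda$. Put $A^*=\overline A\setminus\Lambda$. If $A\cap B$ is finite, then $A^*\cap B^*=\emptyset$. If $f:\omega\to A$ is a bijection, then $p\mapsto\plim f(n)$ is a homeomorphism from $\omega^*$ onto $A^*$. Nonempty open subsets of $\omega^*$ have size $2^{\cont}$.
\item A space is \textit{extremally disconnected} if closures of open sets are open. Such a space has a base of clopen sets. The space $\beta\Lambda$ is extremally disconnected, and the property passes to dense subspaces, open subspaces and topological sums.
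\item (Hausdorff) Every infinite cardinal $\lambda$ has an \textit{independent} family of $2^\lambda$ subsets: any intersection of finitely many members with the complements of finitely many other members has size $\lambda$.
\end{itemize}

The first lemma produces a space with enough limits for single sequences, but not for pairs of sequences.

\begin{Lema}\label{space}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality, and let $\Lambda$ be a discrete space of size $\lambda$. There is a space $Y$ with $\Lambda\subset Y\subset\beta\Lambda$ such that:
\begin{enumerate}[(a)]
\item each point of $Y$ lies in the closure of a countable subset of $\Lambda$;
\item each sequence in $\Lambda$ has an accumulation point in $Y$;
\item if the points $a_\xi,b_\xi\in Y$ $(\xi<\lambda)$ are all distinct, then there are $\xi_0<\xi_1<\cdots$ such that for no $p\in\omega^*$ do both $(a_{\xi_n})_n$ and $(b_{\xi_n})_n$ have a $p$-limit in $Y$.
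\end{enumerate}
\end{Lema}

\begin{proof}
We have $2^{\cont}<\lambda$. Also $2^\lambda=\lambda^\omega$, because a subset of $\lambda$ is determined by its traces on countably many smaller cardinals. Hence there is an almost disjoint family $\mathcal S$ of $2^\lambda$ subsets of $\lambda$ of order type $\omega$: identify the tree $\lambda^{<\omega}$ with $\lambda$, and keep the $\omega$ least elements of each branch. A countable set has infinite intersection with at most $\cont$ members of $\mathcal S$, since these intersections are distinct.

List in order type $2^\lambda$ all families $(a_\xi,b_\xi)_{\xi<\lambda}$ whose entries are distinct points of $\Lambda$. For the $\nu$th family, choose recursively $\{\xi_0<\xi_1<\cdots\}\in\mathcal S$ so that the disjoint sets
\[
A_\nu=\{a_{\xi_n}:n\in\omega\},\qquad B_\nu=\{b_{\xi_n}:n\in\omega\}
\]
have finite intersection with $A_\mu\cup B_\mu$ for all $\mu<\nu$. This is possible: for each $\mu<\nu$ only countably many $\xi$ have $a_\xi$ or $b_\xi$ in $A_\mu\cup B_\mu$, so at most $|\nu|\cdot\cont<2^\lambda$ members of $\mathcal S$ are ruled out.

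Extend $\{A_\nu,B_\nu:\nu<2^\lambda\}$ to a maximal almost disjoint family $\mathcal A$ of countably infinite subsets of $\Lambda$. Give each $A\in\mathcal A$ a bijection $f_A:\omega\to A$ and a color $\varepsilon(A)\in 2$. The set $A_\nu$ gets $n\mapsto a_{\xi_n}$ and color $0$, the set $B_\nu$ gets $n\mapsto b_{\xi_n}$ and color $1$, and the remaining choices are arbitrary. Let $P_0\subset\omega^*$ be a dense set of size at most $\cont$. Then $P_1=\omega^*\setminus P_0$ is dense too. Define
\[
Y=\Lambda\cup\{\plim f_A(n): A\in\mathcal A,\ p\in P_{\varepsilon(A)}\}.
\]
The sets $A^*$ $(A\in\mathcal A)$ are pairwise disjoint, so
\begin{equation}\label{color}
f_A \text{ has a $p$-limit in } Y \iff p\in P_{\varepsilon(A)}.
\end{equation}

Item (a) is clear. For (b), we may assume that the sequence has infinite range $R$. Then $R\cap A$ is infinite for some $A\in\mathcal A$. As $Y\cap A^*$ is dense in $A^*$, the set $Y$ meets $(R\cap A)^*$, and this gives an accumulation point.

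For (c), suppose first that $a_\xi,b_\xi\in\Lambda$ for $\lambda$ many $\xi$. These pairs, renumbered in increasing order, form one of the listed families. The indices chosen for that family work by \eqref{color}, since $P_0\cap P_1=\emptyset$. Otherwise we may assume by symmetry that $a_\xi\notin\Lambda$ for $\lambda$ many $\xi$. Since $|A^*|=2^{\cont}<\lambda$, there are $\xi_0<\xi_1<\cdots$ such that the points $a_{\xi_n}$ lie in the sets $A^*$ for distinct $A\in\mathcal A$. The open sets $\overline A$ $(A\in\mathcal A)$ and the isolated points cover $Y$, and each of them contains at most one $a_{\xi_n}$. So $(a_{\xi_n})_n$ has no accumulation point in $Y$.
\end{proof}

The second lemma recovers limits of points from limits of finite sets.

\begin{Lema}\label{support}
Let $X$ be extremally disconnected, $p\in\omega^*$, and $g,g_0,g_1,\ldots\in[X]^{<\omega}$. Suppose that
\begin{enumerate}[(i)]
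\item $\chi_V(g)=\plim\chi_V(g_n)$ for every clopen $V\subset X$;
\item $C_0\subset C_1\subset\cdots$ are clopen sets, $g_n\subset C_{n+1}$ and $x_n\in g_n\setminus C_n$ for all $n$.
\end{enumerate}
Then some point of $g$ is the $p$-limit of $(x_n)_n$.
\end{Lema}

\begin{proof}
Suppose not. Since $g$ is finite, there is a clopen set $U$ disjoint from $g$ with $S=\{n:x_n\in U\}\in p$. For $n\in S$ choose a clopen set $U_n\subset U\cap(C_{n+1}\setminus C_n)$ with $U_n\cap g_n=\{x_n\}$. The sets $U_n$ are pairwise disjoint. Put $V_n=\emptyset$ for $n\notin S$, and for $n\in S$ choose recursively $V_n\in\{\emptyset,U_n\}$ so that $|g_n\cap(V_0\cup\dots\cup V_n)|$ is odd.

The closure $V$ of $\bigcup_nV_n$ is clopen and contained in $U$, so $\chi_V(g)=0$. The open set $C_{n+1}$ misses $V_m$ for all $m>n$, so $V\cap C_{n+1}=V_0\cup\dots\cup V_n$. Hence $\chi_V(g_n)=1$ for all $n\in S$, contrary to (i).
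\end{proof}

\section{A ZFC solution to the Comfort-like question for countably pracompact groups}

\begin{Teo}\label{main}
For every cardinal $\alpha\geq2$ there is a Hausdorff Boolean topological group $G$ such that $G^\gamma$ is countably pracompact for each cardinal $\gamma<\alpha$, while $G^\alpha$ is not countably pracompact.
\end{Teo}

\begin{proof}
Let $\lambda>\alpha$ be an uncountable strong limit cardinal of countable cofinality. Apply Lemma \ref{space} to $\Lambda=\alpha\times\lambda$ to obtain $Y$. For each ordinal $t<\alpha$, let $\Lambda_t=\{t\}\times\lambda$ and let $Y_t$ be its closure in $Y$. These sets $Y_t$ are clopen and pairwise disjoint. Define $X$ to be the topological sum of the \textit{blocks}
\[
Y_t\times\{i\}\qquad(i<t<\alpha).
\]
We call $t$ the \textit{type} of the block $Y_t\times\{i\}$. Let $\pi:X\to Y$ be the projection, so that $\pi^{-1}(y)=\{y\}\times t$ for $y\in Y_t$. The space $X$ is extremally disconnected, and $D=\pi^{-1}[\Lambda]$ is a dense set of $\lambda$ isolated points. In particular, $X$ has at most $2^\lambda$ clopen subsets.

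Call a subset of $X$ \textit{small} if it is clopen and contains fewer than $\lambda$ points of $D$. If $M\subset\Lambda$ and $|M|<\lambda$, then $\pi^{-1}[\overline M]$ is small, because $\alpha<\lambda$. By Lemma \ref{space}(a), every countable subset of $X$ is therefore contained in a small set.

Let $\Sigma$ be the set of pairs $(C,V)$ with $C$ small and $V\subset C$ clopen. Since $|\Sigma\times\alpha|\leq2^\lambda$, there is a faithfully indexed independent family $\{I_{\sigma,i}:\sigma\in\Sigma,\ i<\alpha\}$ of subsets of $\lambda$. For $\sigma=(C,V)\in\Sigma$ put
\[
H_\sigma=\{((t,\beta),i)\in D:\beta\in I_{\sigma,i}\},\qquad
W_\sigma=V\cup(\overline{H_\sigma}\setminus C),\qquad
\varphi_\sigma=\chi_{W_\sigma}.
\]
Each $W_\sigma$ is clopen. Let $G$ be the group $[X]^{<\omega}$ with the coarsest topology in which all the homomorphisms $\varphi_\sigma$ are continuous.

For any small $C$ and any clopen $V\subset X$ we have $W_{(C,V\cap C)}\cap C=V\cap C$. Thus
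\begin{equation}\label{agree}
\chi_V \text{ agrees on } [C]^{<\omega} \text{ with a continuous homomorphism } G\to2.
\end{equation}
This has two consequences. First, $G$ is Hausdorff: any $g\neq\emptyset$ lies in a small set and meets some clopen set in exactly one point. Second, if $g=\plim g_n$ in $G$, then hypothesis (i) of Lemma \ref{support} holds, because $g\cup\bigcup_ng_n$ lies in a small set.

\begin{Cla}
$G^t$ is countably pracompact for every ordinal $t<\alpha$.
\end{Cla}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}
Define $e:Y_t\to G^t$ by $e(y)^i=\{(y,i)\}$. This map is continuous, since each $W_\sigma$ is clopen. By Lemma \ref{space}(b), every sequence in $\Lambda_t$ has an accumulation point in the closed set $Y_t$. So every sequence in $e[\Lambda_t]$ has an accumulation point in $G^t$.

It remains to see that $e[\Lambda_t]$ is dense. A basic open subset of $G^t$ is given by conditions $\varphi_\sigma(z^i)=\delta(\sigma,i)$ for $(\sigma,i)\in R$, where $R\subset\Sigma\times t$ is finite and $\delta:R\to2$. By independence, $\lambda$ many $\beta$ satisfy
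\[
\beta\in I_{\sigma,i}\iff\delta(\sigma,i)=1\qquad\text{for all }(\sigma,i)\in R.
\]
Choose one for which also $((t,\beta),i)\notin C$ whenever $((C,V),i)\in R$; this excludes fewer than $\lambda$ values. Then $e((t,\beta))$ lies in the given open set.
\end{proof}

\begin{Cla}
$G^\alpha$ is not countably pracompact.
\end{Cla}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}
Suppose that $Z\subset G^\alpha$ is a witness. Say that a coordinate $j<\alpha$ \textit{uses} a block if $z^j$ meets that block for some $z\in Z$.

\medskip
\textbf{Step 1:} \textit{Each coordinate $j$ uses only finitely many blocks.}

Otherwise choose recursively $z_n\in Z$ and $x_n\in z_n^j\setminus C_n$, where $C_n$ is the union of the finitely many blocks that meet $\bigcup_{k<n}z_k^j$. The sequence $(z_n)_n$ has a $p$-limit for some $p\in\omega^*$. By Lemma \ref{support} with $g_n=z_n^j$, the sequence $(x_n)_n$ has a $p$-limit in $X$. This is impossible, as its terms lie in distinct blocks.

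\medskip
\textbf{Step 2:} \textit{There is a finite set $J\subset\alpha$ such that, for every small $C$, there is $z\in Z$ for which $\pi$ takes at least two values on $\bigcup_{j\in J}z^j\setminus C$.}

If $\alpha$ is finite, let $J=\alpha$. If $\alpha$ is infinite, use Step 1 to choose $s<\alpha$ above the types of all blocks used by the coordinate $0$. For each $j<\alpha$ the set
\[
E_j=\{i<s: j\text{ uses }Y_t\times\{i\}\text{ for some }t\}
\]
is finite. Since $s$ has fewer than $\alpha$ finite subsets, some set $E$ equals $E_j$ for infinitely many $j$. Let $J'$ consist of $|E|+1$ such coordinates, and let $J=J'\cup\{0\}$.

Given a small $C$, pick distinct points $d_j\in D\setminus C$ $(j\in J)$. Apply \eqref{agree} to the small set $C\cup\{d_k:k\in J\}$ and to each clopen set $\{d_j\}$. This gives continuous homomorphisms $\psi_j:G\to2$ that vanish on $[C]^{<\omega}$ and satisfy $\psi_j(\{d_k\})=\delta_{jk}$, the Kronecker delta. The conditions $\psi_j(z^k)=\delta_{jk}$ $(j,k\in J)$ thus define a nonempty open subset of $G^\alpha$. Take $z\in Z$ in it and put $w_k=z^k\setminus C$. Then $\psi_j(w_k)=\delta_{jk}$, so the vectors $w_k$ $(k\in J)$ are linearly independent, and in particular nonempty.

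Suppose that they are all contained in one fiber $\{y\}\times t$, where $y\in Y_t$. If $\alpha$ is finite, we have $\alpha$ independent vectors in a space of dimension $t<\alpha$. If $\alpha$ is infinite, then $w_0\neq\emptyset$ gives $t<s$. Hence $w_j\subset\{y\}\times E$ for all $j\in J'$, and we have $|E|+1$ independent vectors in a space of dimension $|E|$. Both cases are absurd, so $z$ is as required.

\medskip
\textbf{Step 3:} \textit{Some sequence in $Z$ has no accumulation point.}

By recursion on $\xi<\lambda$ we choose $z_\xi\in Z$ and countable sets $N_\xi\subset\Lambda$. At stage $\xi$, the set
\[
C_\xi=\pi^{-1}\Big[\,\overline{\textstyle\bigcup_{\eta<\xi}N_\eta}\,\Big]
\]
is small. Step 2 provides $z_\xi\in Z$ and points $x_\xi,x'_\xi\in\bigcup_{j\in J}z_\xi^j\setminus C_\xi$ with $\pi(x_\xi)\neq\pi(x'_\xi)$. By Lemma \ref{space}(a), choose a countable $N_\xi$ whose closure contains $\pi[\bigcup_{j\in J}z_\xi^j]$.

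The sets $C_\xi$ increase, and $z_\eta^j\subset C_\xi$ whenever $\eta<\xi$ and $j\in J$. As each $C_\xi$ is a union of fibers of $\pi$, the points $\pi(x_\xi),\pi(x'_\xi)$ $(\xi<\lambda)$ are all distinct. Since $J$ is finite, we may pass to $\lambda$ many indices, renumbered in increasing order, and assume that there are fixed $j,j'\in J$ with $x_\xi\in z_\xi^j$ and $x'_\xi\in z_\xi^{j'}$ for all $\xi$.

Let $\xi_0<\xi_1<\cdots$ be given by Lemma \ref{space}(c) for $a_\xi=\pi(x_\xi)$ and $b_\xi=\pi(x'_\xi)$. Suppose that $(z_{\xi_n})_n$ has a $p$-limit in $G^\alpha$. Apply Lemma \ref{support} with the clopen sets $C_{\xi_n}$, once to $g_n=z_{\xi_n}^j$ and once to $g_n=z_{\xi_n}^{j'}$. It shows that both $(x_{\xi_n})_n$ and $(x'_{\xi_n})_n$ have $p$-limits in $X$. Their images under $\pi$ then have $p$-limits in $Y$, contrary to the choice of the $\xi_n$. So $Z$ is not a witness.
\end{proof}

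The two claims prove the theorem.
\end{proof}

The cases $\alpha=\omega$ and $\alpha=\kappa^+$ give the main theorems of \cite{TT}, with the ultrafilter hypotheses and the bound $\kappa\leq2^{\cont}$ removed.

\begin{Corol}[ZFC]\label{cor}
There is a Hausdorff group $G$ whose finite powers are all countably pracompact, while $G^\omega$ is not. For each infinite cardinal $\kappa$, there is a Hausdorff group $G$ such that $G^\kappa$ is countably pracompact and $G^{\kappa^+}$ is not.
\end{Corol}

\section{Some remarks and questions}

Theorem \ref{main} also answers four of the questions at the end of \cite{TT}. Every limit cardinal $\alpha$ with $\omega<\alpha\leq2^{\cont}$ occurs in Question \ref{ques}, and so does every cardinal above $(2^{\cont})^+$. By Corollary \ref{cor}, no single exponent tests the countable pracompactness of all powers, so the Ginsburg--Saks theorem has no analogue for this property. Finally, the case $\alpha=2$ gives in ZFC a countably pracompact group whose square is not countably pracompact.

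The simplicity of the proof comes partly from allowing large groups. Ours has size at least $\lambda\geq\beth_\omega$, whereas the groups constructed in \cite{TT} have size $\cont$ or $2^{\cont}$.

\begin{Ques}
For $\alpha\leq(2^{\cont})^+$, how small can a ZFC example in Theorem \ref{main} be?
\end{Ques}

We have also added limits only for sequences from one dense set in each power. The method therefore does not produce the countably compact groups of \cite{BRZ,GT}, or those obtained in \cite{TT} as a by-product. In particular, it leaves the following question untouched.

\begin{Ques}[\cite{TT}]
Can all finite powers of a topological group $G$ be countably compact while $G^\omega$ fails to be countably pracompact?
\end{Ques}

\end{document}
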